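# Exact Dependence of the Heavy-Heavy-Light Three-Body Parameter on a Negative Intraspecies Scattering Length

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Efimov resonance positions $a_-^{(n)}$ of a heavy-heavy-light (HHL) system shift with the intraspecies scattering length $a_{HH}$. For $a_{HH}<0$, the shift of the first resonance has been described by an empirical linear fit. We determine the shift analytically in the zero-range limit, for every mass ratio, every resonance and all $a_{HH}<0$. All resonances follow one universal function, which obeys a dispersion relation and is given by a geometrically convergent series. The intercept and slope of the linear law reduce to single integrals, and its first correction is logarithmic. At large mass ratio the whole curve has a closed form, which describes a shift absent from the Born-Oppenheimer approximation. Combined with the known van der Waals phase, and given the position at $a_{HH}=\infty$, this form reproduces published ground-state shifts with no fitted constant.

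## I. INTRODUCTION

Three particles with resonant interactions support a geometric series of bound states, as Efimov showed [1]. The spacing of the series is set by the masses, and its position by a three-body parameter (3BP). Experiments usually measure the 3BP through the negative scattering lengths $a_-^{(n)}$ at which trimers meet the three-atom threshold [2].

For identical bosons near a broad Feshbach resonance, the 3BP is set by the van der Waals (vdW) length [2]. For two heavy bosons of mass $M$ and a light atom of mass $m$, it also depends on $M/m$ and $a_{HH}$ [3,4]. Zhao, Han, Wu and Shi [5] computed the first resonance for ten mixtures with $a_{HH}<0$ and fitted it by

$$
a_-^{(1)}\approx-(6.3\pm0.6)\,r_{\rm vdW,HL}+8.7^2\,\frac mM\Big(\frac{C_{6,HL}}{C_{6,HH}}\Big)^{1/6}\frac{r_{\rm vdW,HH}^2}{a_{HH}}, \tag{1}
$$

for $2\lesssim M/m\lesssim30$ and $|a_{HH}|>4r_{\rm vdW,HH}$.

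Analytic theory has covered other limits. Gogolin, Mora and Egger solved the zero-energy problem of identical bosons by Mellin transformation [6], and we build on their method. The heteronuclear problem has been solved for $a_{HH}=0$ [7] and treated perturbatively for small $a_{HH}$ [8]. Oi, Naidon and Endo derived the Born-Oppenheimer (BO) spectrum at $a_{HL}=\infty$ [9], in which $a_{HH}$ enters only through $a_{HH}/r_{\rm vdW,HH}$. When both scattering lengths are large and finite, the resonance positions have, to our knowledge, been obtained only numerically [4,5,10,11].

Here we solve that case. Sections III A–D are exact for zero-range interactions, which describe atoms when both scattering lengths far exceed the vdW lengths. Section III E is an approximate application to the ground state. We do not derive the coefficient 6.3 in Eq. (1).

## II. THEORETICAL FORMALISM

Set $\hbar=1$ and $\mu=Mm/(M+m)$, and define

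$$
\epsilon=\sqrt{\frac{2m}{M+m}}=2\sin\gamma,\quad \phi=\frac\pi2-2\gamma,\quad \alpha=\frac1{\sqrt{2\mu}\,|a_{HL}|},\quad \beta=\frac1{\sqrt M\,|a_{HH}|}.
$$

Let $p=e^t$ be the spectator momentum in Jacobi coordinates scaled so that the kinetic energy is $-\nabla^2$. Let $u/p^2$ and $w/p^2$ be the $s$-wave amplitudes for an H-L pair and the H-H pair. At zero energy, the Skorniakov–Ter-Martirosian equations [2] are

$$
(1+\alpha/p)\,u=K_\phi u+K_\gamma w,\qquad (1+\beta/p)\,w=2K_\gamma u. \tag{2}
$$

The operator $K_\varphi$ is convolution in $t$ with

$$\frac1{\pi\sin2\varphi}\ln\frac{\cosh t+\sin\varphi}{\cosh t-\sin\varphi}.$$

Under the transform $\hat u(\nu)=\int e^{-\nu t}u\,dt$, it becomes multiplication by

$$
K_\varphi(\nu)=\frac{2\sin\varphi\nu}{\nu\sin2\varphi\,\cos(\pi\nu/2)}.
$$

Eliminating $w$ gives

$$
(D+\alpha/p+V_\beta)u=0,\qquad D=1-K_\phi-2K_\gamma^2,\qquad V_\beta=2K_\gamma\frac{\beta}{p+\beta}K_\gamma. \tag{3}
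$$

The function $D(\nu)$ is even. For $y>0$, $D(iy)$ increases strictly from $D(0)<0$ to 1. Its zero $y=s$ is the Efimov exponent for three resonant pairs, called $s_0^*$ in Ref. [5]. We write $D_1>0$ for the slope of $D(iy)$ at $y=s$.

Let $L_\lambda$ be the space of functions with $e^{-\lambda t}u\in L^2(dt)$, and let $\|\cdot\|$ be the norm of $L_{1/2}$. The $K_\varphi$ are bounded on $L_\lambda$ for $|\lambda|<1$. Choose $0<\delta<1/2$ so that $\pm is$ are the only zeros of $D$ in $|{\rm Re}\,\nu|\le\delta$. Physical solutions lie in $L_\delta$: they are regular at $p=0$ and do not grow at large $p$. We also allow complex $\alpha,\beta$ off the negative axis with $|\arg\alpha-\arg\beta|<\pi$, and $\beta=0$.

*Flux identity.* Equation (3) is equivalent to

$$
Tu\equiv u-\frac p{p+\alpha}(1-D-V_\beta)u=0.
$$

It follows that $u\in L_\delta\cap L_{1+\delta}$ and $Du\in L_\delta\cap L_{-\delta}$. Hence $\hat u$ continues to $|{\rm Re}\,\nu|<\delta$ with at most simple poles at $\pm is$, and

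$$u\simeq c_+p^{is}+c_-p^{-is}\qquad(p\to\infty).$$

For two such functions, Parseval's formula expresses $\int vDu\,dt$ and $\int uDv\,dt$ as integrals of $\hat v(\nu)D(\nu)\hat u(-\nu)$ along ${\rm Re}\,\nu=\delta$ and $-\delta$. The two residues give

$$
\int(vDu-uDv)\,dt=iD_1\,(c_+^vc_-^u-c_-^vc_+^u). \tag{4}
$$

For a solution $u$ of Eq. (3), taking $v=\bar u$ yields

$$
\frac{D_1}2\big(|c_+|^2-|c_-|^2\big)={\rm Im}\,\alpha\,\|u\|^2+2\,{\rm Im}\,\beta\int\frac{p\,|K_\gamma u|^2}{|p+\beta|^2}\,dt. \tag{5}
$$

*Complex scaling.* If $u(t)$ solves Eq. (3) for $(\alpha,\beta)$, then $u(t-\ln\lambda)$ solves it for $(\lambda\alpha,\lambda\beta)$, with amplitudes $c_\pm\lambda^{\mp is}$. This also holds for complex $\lambda$. The kernels are analytic in a strip, so Eq. (2) continues $u$ and $w$ in repeated small steps, as long as $\lambda\alpha$ and $\lambda\beta$ avoid the negative axis. Complex scattering lengths were previously used in Ref. [12].

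*Existence and uniqueness.* On $L_\delta$, the operator $T$ differs from $1-\mathbf 1_{t>0}(1-D)$ by a Hilbert–Schmidt operator. The latter has the index of the Wiener–Hopf operator with symbol $D(\delta+iy)$. Since $D$ is even and has two zeros in the strip, this symbol winds once, and the index is $+1$ [13]. A nonzero solution therefore exists.

Any allowed pair $(\alpha,\beta)$ can be rotated into the upper half-plane, where Eq. (5) gives $c_+\ne0$. It can also be rotated into the lower half-plane, where Eq. (5) gives $c_-\ne0$. Both amplitudes of every nonzero solution are thus nonzero, so the solution is unique up to a factor. Consequently $T$ is onto, and $R(\alpha,\beta)=c_-/c_+$ is analytic and has no zeros.

By scaling we may write

$$
R(\alpha,\beta)=R(1,0)\,[\alpha\,g(\beta/\alpha)]^{2is}. \tag{6}
$$

Here $\ln g(x)$ is analytic off the negative axis and, by Eq. (5), real for $x>0$. Section III B shows that its branch can be chosen with $g(0^+)=1$.

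The 3BP prescribes the phase of $R$. At fixed 3BP, the resonances therefore obey

$$
a_-^{(n)}=a_\infty^{(n)}\;g\big(\epsilon\,a_-^{(n)}/a_{HH}\big), \tag{7}
$$

where $a_\infty^{(n)}\propto e^{n\pi/s}$ are the positions at $a_{HH}=\infty$. It remains to find $a_\infty^{(n)}$ and $g$.

## III. RESULTS AND DISCUSSION

### A. Resonance positions for a resonant heavy-heavy interaction

Let $u_0$ be the real solution for $(\alpha,\beta)=(1,0)$, with $\|u_0\|=1$, amplitudes $c$ and $\bar c$, and transform $U$. Since $V_0=0$, the equation $Tu_0=0$ puts $u_0$ in $L_\lambda$ for all $0<\lambda<2$. Equation (3) becomes

$$U(\nu+1)=-D(\nu)U(\nu).$$

Because $D$ is even, the product $\Pi(\nu)=U(\nu)U(1-\nu)$ has period 1. Its only poles are simple ones at $\pm is$ modulo 1, and it vanishes as ${\rm Im}\,\nu\to\pm\infty$. It is therefore a rational function of $e^{2\pi i\nu}$, fixed up to a factor by these properties. The normalization $\|u_0\|=1$ gives

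$$
U(\nu)U(1-\nu)=\frac{\pi\sinh2\pi s}{s\,(\cosh2\pi s-\cos2\pi\nu)}. \tag{8}
$$

Evaluating Eq. (8) on the line ${\rm Re}\,\nu=1/2$, at $\nu=0$, and at the pole $\nu=is$, we find

$$
\frac{|U(\frac12+iy)|^2}{2\pi}=P(y)\equiv\frac{\sinh2\pi s}{2s(\cosh2\pi s+\cosh2\pi y)}, \tag{9}
$$

$$
U(1)^2=\frac{\pi|D(0)|\coth\pi s}{s},\qquad 2sD_1|c|^2=1. \tag{10}
$$

For identical bosons, the counterpart of $U(1)^2$ is known [6,14].

Equation (8) also shows that $U$ has no zeros in $0\le{\rm Re}\,\nu\le1$. The function $\ln|U(\nu)/U(1-\nu)|$ is harmonic inside this strip. It grows at most linearly, apart from logarithmic singularities at four boundary points. Its boundary values are $\mp\ln|D(iy)|$ on ${\rm Re}\,\nu=0,1$. The Poisson formula for the strip then gives, with the sign choice $U(1/2)>0$,

$$
U(\nu)=\sqrt{\Pi(\nu)}\,\exp\int_0^\infty\frac{\sin2\pi\nu\;\ln|D(iy)|}{\cos2\pi\nu-\cosh2\pi y}\,dy. \tag{11}
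$$

Letting $\nu$ approach $is$ from the right gives $\arg c=\Lambda-\pi/4$, where

$$
\Lambda={\rm PV}\!\int_0^\infty\frac{\sinh2\pi s\;\ln|D(iy)|}{\cosh2\pi s-\cosh2\pi y}\,dy.
$$

Now take any trimer with binding energy $E_*$ when all three pairs are resonant. The substitution $p=\sqrt{E_*}\sinh\xi$ turns its equation into the same convolution, acting on odd functions of $\xi$. Its amplitude at large $p$ is thus $\sin[s\ln(2p/\sqrt{E_*})]$. Matching this to $\cos[s\ln(p/\alpha)+\arg c]$ gives the intercept

$$
\boxed{\;|a_\infty|=\frac{2}{\sqrt{2\mu E_*}}\exp\frac{(j-\frac14)\pi-\Lambda}{s},\qquad j\in\mathbb Z.\;} \tag{12}
$$

As a check, the identical-boson function $D=1-2K_{\pi/6}$ gives $\Lambda\simeq-0.501$. This reproduces the known value $|a_-|\sqrt{2\mu E_*}\simeq1.508$ [6].

### B. Dependence on $a_{HH}$ for different mass ratios

For large $|a_{HH}|$, put $z_\infty=a_\infty^{(n)}/a_{HH}>0$. We show that

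$$
\boxed{\;a_-^{(n)}=a_\infty^{(n)}\Big[1+\sigma z_\infty+\omega z_\infty^2\ln z_\infty+O(z_\infty^2)\Big],\;} \tag{13}
$$

with

$$
\sigma=\frac{4\epsilon\sinh2\pi s}{s\sin^22\gamma}\int_{-\infty}^{\infty}\frac{(\cosh2\gamma y-\cos\gamma)\,dy}{(y^2+\frac14)\cosh\pi y\,(\cosh2\pi y+\cosh2\pi s)}, \tag{14}
$$

$$
\omega=\frac{32\tan^2\gamma\,\coth\pi s}{\pi s}\left[\frac{2\phi}{\sin2\phi}+\frac{8\gamma^2}{\sin^22\gamma}-1\right]. \tag{15}
$$

Write $K=K_\gamma$ and $k=K(1/2)$, which is the norm of $K$ on $L_{1/2}$. For every mass ratio $\gamma<\pi/4$, so

$$
|K(\tfrac12+iy)|^2=\frac{4(\cosh2\gamma y-\cos\gamma)}{\sin^22\gamma\,(y^2+\frac14)\cosh\pi y}\le\frac{8\sinh^2(\pi y/4)}{y^2\cosh\pi y}. \tag{16}
$$

Fix $x>0$ and $\zeta=e^{i\pi/4}$. Let $v(t)=u_0(t-i\pi/4)$, which is the solution for $(\zeta,0)$. Let $u$ be the solution for $(\zeta,\zeta x)$ with the same $c_+$. With $V=V_{\zeta x}$, Eqs. (4), (6) and (10) give

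$$
\frac{g(x)^{2is}-1}{2is}=\int vVu\,dt. \tag{17}
$$

The difference $h=u-v$ has $c_+=0$ and obeys $(D+\zeta/p+V)h=-Vv$. Multiply by $\bar h$, integrate, and take the imaginary part. The terms with $D$ and $V$ on the left are nonnegative, by Eqs. (4) and (5). Since $|p+\zeta x|\ge p$,

$$
\frac{\|h\|^2}{\sqrt2}\le\Big|\int\bar hVv\,dt\Big|\le2xk\,\|h\|\,\|Kv\|.
$$

Replacing $u$ by $v$ in Eq. (17) therefore causes an error of at most $4\sqrt2\,k^2x^2\|Kv\|^2$. Equation (16) and $P\le1/(2s)$ give

$$
\|Kv\|^2=\int P\,|K|^2e^{\pi y/2}dy\le C/s,
$$

where $C$ denotes constants independent of the mass ratio.

With $w_0=2Ku_0$, shifting the contour back to real $t$ gives

$$
\int vVv\,dt=I(x)\equiv\frac12\int_0^\infty\frac{x\,w_0^2}{p+x}\,\frac{dp}p\le\rho x,\qquad \rho=2\int P\,|K|^2dy\le \frac Cs.
$$

Thus $g^{2is}=1+O(x)$, which fixes the branch in Eq. (6). Taking the logarithm,

$$
|\ln g(x)-I(x)|\le Cx^2/s \tag{18}
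$$

for all $x$ below a constant independent of the mass ratio.

The pole of $K(\nu)$ at $\nu=1$ gives $w_0=w_1p+O(p^{3/2})$, with $w_1=4U(1)/(\pi\cos\gamma)$. Hence

$$
I(x)=\rho x-\frac{x^2}2\int_0^\infty\frac{w_0^2}{p^2}\frac{dp}{p+x}=\rho x+\frac{w_1^2}2\,x^2\ln x+O(x^2).
$$

Inserting this in Eq. (7) proves Eq. (13), with $\sigma=\epsilon\rho$ and $\omega=\epsilon^2w_1^2/2$. Equations (9) and (10) turn these into Eqs. (14) and (15).

**Table I.** Universal coefficients, from direct evaluation of Eqs. (14) and (15). The values of $M/m$ and $s$ are from Ref. [5].

| System | $M/m$ | $s$ | $\sigma$ | $\omega$ |
|---|---|---|---|---|
| ⁸⁵Rb-⁸⁵Rb-⁴¹K | 2.087 | 1.039 | 1.81 | 5.74 |
| ⁸⁵Rb-⁸⁵Rb-²³Na | 3.718 | 1.127 | 1.26 | 3.43 |
| ⁸⁵Rb-⁸⁵Rb-⁷Li | 12.18 | 1.575 | 0.513 | 1.13 |
| ¹³³Cs-¹³³Cs-⁶Li | 22.10 | 2.003 | 0.301 | 0.635 |
| ¹⁷⁶Yb-¹⁷⁶Yb-⁶Li | 29.25 | 2.268 | 0.231 | 0.481 |

The leading dependence is linear, as in Eq. (1), but $\omega>0$ at every mass ratio, so there is no Taylor expansion beyond first order. For Rb-Rb-K, the logarithmic term is about half the linear one already at $z_\infty=0.05$. A slope fitted over a finite window can therefore differ substantially from the true tangent. Related threshold logarithms occur in the energy variable [14] and in the effective theory of two-neutron halos [15].

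### C. Universal properties for all negative $a_{HH}$

The function $g$ obeys the dispersion relation

$$
\boxed{\;\ln g(x)=\int_0^\infty\frac{x\,\eta(\xi)}{\xi(\xi+x)}\,d\xi,\qquad0\le\eta\le1.\;} \tag{19}
$$

The proof adapts an analyticity argument from the theory of composites [16]. Let $0<\arg x<\pi$, and rotate $(1,x)$ by $e^{i\tau}$. By Eq. (6),

$$|R|=e^{-2s[\tau+{\rm Im}\ln g(x)]}.$$

For small $\tau>0$, both parameters lie in the upper half-plane, and Eq. (5) gives $|R|<1$. For $\tau$ just below $-\arg x$, both lie in the lower half-plane, and $|R|>1$. Therefore

$$
0\le{\rm Im}\ln g(x)\le\arg x .
$$

So $g$ is positive on the positive axis and maps the upper half-plane into itself. Such a function is a complete Bernstein function: it is increasing and concave, and with $g(0^+)=1$ it has the representation (19) [17].

It follows that $\alpha g(\beta/\alpha)$ is concave and increasing in both variables. The resonance curves are its level sets, which gives three consequences for every mass ratio and every $n$:

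1. $1/|a_-^{(n)}|$ is a decreasing, convex function of $1/|a_{HH}|$.
2. Since $g\le1+\rho x$, we have $1/|a_\infty^{(n)}|-\sigma/|a_{HH}|\le1/|a_-^{(n)}|<1/|a_\infty^{(n)}|$.
3. At fixed finite $a_{HH}<0$, consecutive resonances satisfy $a_-^{(n+1)}/a_-^{(n)}>e^{\pi/s}$.

We can also construct $g$ at any $x>0$. Put $A=1+k^2x$, and now let $v(t)=u_0(t-\ln A-i\pi/2)$, the solution for $(iA,0)$. Define $Y=pV_{ix}-ik^2x$. Then

$$
\boxed{\;\Big(\frac{g(x)}A\Big)^{2is}=1+2is\sum_{j=0}^\infty\int v\,Y(-GY)^jv\,\frac{dt}p.\;} \tag{20}
$$

On the line $\nu=\frac12+iy$, the operator $G$ acts as

$$
\widehat{Gf}(y)=\frac1{2iA}\left[\hat f(y)-i\,{\rm PV}\!\int\frac{B(y)}{B(y')}\frac{\hat f(y')\,dy'}{\sinh\pi(y'-y)}\right], \tag{21}
$$

where $B(y)=(iA)^{-\nu}U(\nu)\cosh\pi(y-s)$ is known from Eq. (11). The branch of $g$ follows by continuity from $x=0$.

To prove Eq. (20), first define $h=Gf$ as the solution of $(D+iA/p)h=f/p$ with $c_+=0$. For $f\in L_{1/2}\cap L_{1+\delta}$, it exists because $T$ is onto, and it lies in the same class. The class is also preserved by $Y$. The imaginary-part argument of Sec. III B gives $\|G\|\le1/A$.

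With $K^*=pKp^{-1}$, the adjoint of $K$ in $L_{1/2}$,

$$
Y=ix\Big[K^*\,\frac{p-ix}{p+ix}\,K-(k^2-K^*K)\Big].
$$

The fraction has modulus 1 and $k^2-K^*K\ge0$, so the Cauchy–Schwarz inequality gives $\|Y\|\le k^2x$. Thus $\|GY\|\le k^2x/A<1$.

The solution for $(i,ix)$ with the same $c_+$ as $v$ satisfies $u=v-GYu$. Equation (4) gives

$$(g/A)^{2is}=1+2is\int vYu\,\frac{dt}p,$$

and iteration yields Eq. (20). Since $\|v\|^2=\sinh(\pi s)/(2sA)$, keeping $N$ terms leaves an error of at most

$$k^2x\,\sinh(\pi s)\,(k^2x/A)^N.$$

Finally, to obtain Eq. (21), set $\chi=\hat h/\hat v$. The equation for $h$ becomes

$$\chi(\nu)-\chi(\nu-1)=\frac{\hat f(\nu)}{iA\,\hat v(\nu)},\qquad\chi(is)=0.$$

By Eq. (8), $\chi$ is analytic in $|{\rm Re}\,\nu|<1/2$ and grows at most like $e^{3\pi|y|/2}$. This excludes nonconstant periodic additions. Hence $\chi$ is the Cauchy integral of its jump along ${\rm Re}\,\nu'=1/2$, with kernel $[\cot\pi(\nu'-\nu)-\cot\pi(\nu'-is)]/(2i)$. Its boundary value gives Eq. (21).

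### D. Closed form at large mass ratio

For $M/m\to\infty$ at any fixed $z=a_-^{(n)}/a_{HH}>0$,

$$
\boxed{\;s\ln\frac{a_-^{(n)}}{a_\infty^{(n)}}=\epsilon\,\big[\Phi(2z)+o(1)\big],\qquad\Phi(X)=X-X^2e^XE_1(X),\;} \tag{22}
$$

where $E_1$ is the exponential integral. The function $\Phi$ rises from 0 to 1.

In this limit $\epsilon s\to\Omega=0.5671\ldots$, the root of $\Omega=e^{-\Omega}$, and

$$\epsilon|D(iy)|\to\frac{\tanh(\pi y/2)}y.$$

This limit can be taken inside Eq. (11). For $y<s/2$, $\ln|\epsilon D|$ is uniformly $O(\ln(2+y))$. For $y>s/2$, it is $O(\ln s+|\ln|y-s||)$, while the kernel is exponentially small.

The function $\Gamma(1-\nu)\cos(\pi\nu/2)$ solves the limiting difference equation and has no zeros in the strip. It therefore obeys the same Poisson formula, with $\Pi=\pi/2$. On $\nu=\frac12+iy$ we conclude that

$$
\sqrt{2s}\,\epsilon^{iy}U(\nu)\to2\Gamma(1-\nu)\cos(\pi\nu/2),\qquad\sqrt{2s}\,\epsilon^{iy}\hat w_0(\nu)\to4\Gamma(1-\nu).
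$$

The second limit holds in $L^2(dy)$, by Eqs. (9) and (16) and dominated convergence. With $p=\epsilon q$, it says that $s\,w_0^2\,dp/p^2\to8e^{-2q}dq$ in $L^1$. Thus

$$
\frac s\epsilon\,I(\epsilon z)\to4z\int_0^\infty\frac{q\,e^{-2q}}{q+z}\,dq=\Phi(2z).
$$

By Eq. (18), replacing $I$ by $\ln g$ changes the left side by only $O(\epsilon)$. This proves Eq. (22). The same limit gives $s\rho\to2$, so

$$
\sigma\simeq\frac{4m}{\Omega M}=7.05\,\frac mM. \tag{23}
$$

The shift is nonadiabatic. The light atom becomes unbound when the heavy atoms are a distance $|a_{HL}|$ apart. The factor $e^{-2q}$ describes their virtual approach and return, and $1/(q+z)$ is their scattering amplitude.

The shift is of order $m/M$, whereas the exponents for two and three resonant pairs differ only by a quantity exponentially small in $s$. A ratio of consecutive resonances can therefore exceed both limiting scaling factors. For Cs-Cs-Li these factors are 4.80 and 4.88. At $a_{HH}=-1500\,a_0$, Eq. (22) gives about 5.0 for the ratio of the third resonance to the second. Reference [4] reports 5.1(2) for a vdW model and 5.18 for the zero-range model. The leading order thus explains the excess but underestimates it at this mass ratio.

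### E. Comparison with van der Waals calculations

For real atoms, $a_{HH}$ also changes the short-range phase. In the BO approximation with a contact H-L interaction, Eq. (15) of Ref. [9] gives $E_*\propto e^{2\theta/s}$, where

$$
\theta(a_{HH})=\arctan\left[\coth\frac{\pi s}4\;\frac{a_{HH}\tan\frac\pi8+\bar a\,(1-\tan\frac\pi8)}{a_{HH}-\bar a\,(1+\tan\frac\pi8)}\right]
$$

and $\bar a=0.956\,r_{\rm vdW,HH}$. We use $s$ in place of the BO exponent, which agrees with it at leading order. Combining this phase with Eqs. (12) and (22) gives

$$
s\ln\frac{a_-^{(1)}}{a_\infty^{(1)}}\approx\epsilon\,\Phi\Big(\frac{2a_-^{(1)}}{a_{HH}}\Big)+\theta(\infty)-\theta(a_{HH}). \tag{24}
$$

Equation (24) is an approximation. It omits effective-range corrections and higher orders in $\epsilon$.

**Table II.** First resonance position, in units of $a_0$. The input $a_\infty^{(1)}$ is the value of Ref. [5] at $a_{HH}=-10^6a_0$. The last two columns evaluate Eq. (24) without and with the $\Phi$ term.

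| System | $a_\infty^{(1)}$ | $a_{HH}$ | Ref. [5], numerical | BO phase only | Eq. (24) |
|---|---|---|---|---|---|
| ⁸⁵Rb-⁸⁵Rb-⁴¹K | −478 | −1990 | −596 | −501 | −639 |
| | | −400 | −1088 | −589 | −1052 |
| ⁸⁵Rb-⁸⁵Rb-²³Na | −390 | −1990 | −456 | −407 | −473 |
| | | −400 | −691 | −470 | −692 |
| ⁸⁵Rb-⁸⁵Rb-⁷Li | −279 | −1990 | −300 | −287 | −301 |
| | | −400 | −367 | −314 | −358 |
| ¹³³Cs-¹³³Cs-⁶Li | −285 | −1200 | −313 | −296 | −309 |
| | | −448 | −351 | −313 | −336 |
| ¹⁷⁶Yb-¹⁷⁶Yb-⁶Li | −218 | −400 | −257 | −234 | −247 |

Equation (24) matches every position in Table II within 8%, whereas the BO phase alone misses by up to 46%. The nonadiabatic term supplies about 40% or more of the predicted logarithmic shift in every row. For Cs-Cs-Li at $a_{HH}=-1200\,a_0$, the prediction $-309\,a_0$ agrees with the measured $-311(3)\,a_0$ [4]. For the two smallest mass ratios $\epsilon$ is not small, so the agreement there may involve a cancellation of errors.

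## IV. CONCLUSIONS

We have determined how the Efimov resonances of a zero-range HHL system depend on a negative intraspecies scattering length. Equations (7), (12) and (20) give all positions for any mass ratio, and Eq. (19) shows that the threshold curves are monotonic and convex. The linear dependence found in Ref. [5] appears as the first term of Eq. (13), now with an exact slope and a logarithmic correction. At large mass ratio the whole curve reduces to Eq. (22), whose contribution to the ground-state shift is comparable to the known vdW term in the mixtures examined. A derivation of $a_\infty^{(1)}/r_{\rm vdW,HL}$, and a controlled treatment of range corrections to the ground state, remain open.
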